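\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\ratQ{\mathbb{Q}}
\def\intZ{\mathbb{Z}}
\def\projP{\mathbb{P}}
\DeclareMathOperator{\rad}{rad}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bf The generalized Pillai equation $\pm r a^x \pm s b^y = c$ with unknown bases,\\ and the Scott--Styer conjecture}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For positive integers $r$, $s$, $c$, let $N$ count the ways of writing $c=\pm ra^x\pm sb^y$ with $\gcd(ra,sb)=1$, where the bases as well as the exponents are unknown. Using Vojta's inequality, a proof of which was recently announced, we show that $N$ is bounded by an absolute constant when $x,y\ge2$ and $(x,y)\ne(2,2)$. This is a uniform version of Pillai's conjecture. When $x$ and $y$ exceed an absolute constant we obtain $N\le2$, which is best possible. Both bounds hold also for the generalized Fermat equation. Using only the $abc$ case of the inequality, we prove the conjecture of Scott and Styer on $a^x+b^y=c^z$ up to finitely many exceptions.
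\end{abstract}

\section{Introduction}

Let $r$, $s$, $c$ be positive integers. Our subject is the number $N$ of solutions to
$$ \pm r a^x \pm s b^y = c \eqno{(P)}$$
in positive integers with $\gcd(ra,sb)=1$. Two solutions are regarded as the same if they have the same values of $a^x$ and $b^y$. These values determine the signs.

Small upper bounds on $N$ are known when $a$ and $b$ are given. Bennett \cite{Be} showed that $a^x-b^y=c$ has at most two solutions. Scott and Styer \cite{SS1} obtained $N\le2$ for (P) outside a finite and effectively bounded set of cases, and they removed the condition on the gcd in \cite{SS2}, at the cost of a larger bound.

When $a$ and $b$ are also unknown, the statement that there are finitely many solutions with $x,y\ge2$ and $(x,y)\neq(2,2)$ is Pillai's conjecture. Mih\u{a}ilescu \cite{Mi} found all solutions for $r=s=c=1$. It is well known that the $abc$ conjecture implies Pillai's conjecture. But it bounds the solutions only by a power of $rsc$, so the resulting bound on $N$ grows with the coefficients. The same is true for the generalized Fermat equation, for which Darmon and Granville \cite{DG} proved finiteness when the exponents are fixed.

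For given bases, the main open question has been to say when a second solution occurs. Its most studied form concerns
$$ a^x+b^y=c^z, \eqno{(S)}$$
where $a,b,c>1$ are given and $\gcd(a,b)=1$. Miyazaki and Pink \cite{MP1} showed that (S) has at most two solutions unless $\{a,b\}=\{3,5\}$ and $c=2$. Scott and Styer \cite{SS3} conjectured that, apart from a short list of triples, a second solution occurs only in the family
$$ 2+(2^j-1)=2^j+1,\qquad 2^{j+2}+(2^j-1)^2=(2^j+1)^2 \qquad (j\ge2). \eqno{(F)}$$
Most later work fixes or restricts one of the bases; see \cite{MP2}, \cite{MP3}, \cite{LM} and \cite{MSS}, and see \cite{St} for computations. For $a^x-b^y=c$, finiteness of the set of cases with two solutions was derived from the $abc$ conjecture by Luca \cite{Lu} for prime bases and then by Bugeaud and Luca \cite{BL}.

A proof of Vojta's conjecture was announced on 11 December 2026 \cite{OAI}. We use the conjecture only through the statement below, which is the case of rational points in \cite[Conjecture 2.3]{Vo}. Vojta showed in \cite{Vo} that this truncated form follows from his conjecture for algebraic points of bounded degree.

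\medskip
\noindent{\bf Theorem V \cite{Vo}, \cite{OAI}.}
{\it Let $\mathcal W$ be a smooth, projective, geometrically irreducible variety over $\ratQ$ with canonical divisor $K_{\mathcal W}$. Let $D$ be a reduced normal crossings divisor, $A$ a big divisor, and $\eta>0$. Fix height functions and an integral model. For $P\in\mathcal W(\ratQ)$ outside $D$, let $\rad_D(P)$ be the product of the primes modulo which $P$ lies on $D$. Then there is a constant $C$ such that
$$ h_{K_{\mathcal W}+D}(P)\le \log\rad_D(P)+\eta\, h_A(P)+C $$
for all $P\in\mathcal W(\ratQ)$ outside a proper closed subset.}
\medskip

The case $\mathcal W=\projP^1$, $D=\{0,1,\infty\}$ is the {\it $abc$ inequality}: three coprime nonzero integers with sum zero are at most $C(\eta)R^{1+\eta}$ in absolute value, where $R$ is the radical of their product.

In this paper we show that $N$ is bounded independently of $r$, $s$, $c$, with all of $a$, $b$, $x$, $y$ unknown (Theorem 1 in Section 2). For large exponents we show that the bound $N\le2$ of \cite{SS1} remains true with unknown bases, and that it has no exceptions (Theorem 2 in Section 2). We then prove that only finitely many triples outside (F) give two solutions to (S) (Theorem 3 in Section 3).

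All three theorems depend on Theorem V. The preprint \cite{OAI} is very recent and we have not verified it. A reader who prefers not to rely on it should read Theorems 1 and 2 as consequences of \cite[Conjecture 2.3]{Vo}, and Theorem 3 as a consequence of the $abc$ conjecture. We do not compute the constants in Theorems 1 and 2. Nor do we show that the exceptions in Theorem 3 are exactly those listed in \cite{SS3}.

The proof of Theorem 1 treats several solutions as one point on a product of varieties. This idea is due to Caporaso, Harris and Mazur \cite{CHM}, and Abramovich \cite{Ab2} applied it to integral points. The proof of Theorem 2 uses the determinant formed from three solutions, as in Evertse, Gy\H{o}ry, Stewart and Tijdeman \cite{EGST}.

\section{$\gcd(ra,sb)=1$, with bases and exponents unknown}

It costs nothing to allow a third power, so we consider
$$ \pm r a^x \pm s b^y = c\, d^z \eqno{(1)}$$
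in positive integers $a,b,d,x,y,z$ with $\gcd(ra,sb)=1$. Solutions with the same $a^x$, $b^y$, $d^z$ are identified. Equation (P) is the case $d=1$, in which $z$ may be taken as large as we please.

\begin{Theorem}
There is an absolute constant $K$ such that, for all positive integers $r$, $s$, $c$, equation (1) has at most $K$ solutions with $1/x+1/y+1/z<1$. In particular, (P) has at most $K$ solutions with $x,y\ge2$ and $(x,y)\ne(2,2)$.
\end{Theorem}

\begin{Theorem}
There is an absolute constant $n_0$ such that, for all positive integers $r$, $s$, $c$, equation (1) has at most two solutions with $x,y,z\ge n_0$. In particular, (P) has at most two solutions with $x,y\ge n_0$, and it has exactly two for infinitely many $(r,s,c)$. If $r=s=1$, then (P) has at most one such solution, apart from the order of the two terms.
\end{Theorem}

Three lemmas precede the proofs. We write $\rad(n)$ for the product of the primes dividing $n$, and $h$ for the logarithmic height on projective space and on $\ratQ$. A {\it primitive solution} of
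$$ rX+sY=cZ \eqno{(2)}$$
is a solution in nonzero integers with $Z>0$ and $\gcd(rX,sY)=1$. The three terms of (2) are then pairwise coprime, and two distinct primitive solutions are not proportional. Distinct solutions of (1) give distinct primitive solutions $(\pm a^x,\pm b^y,d^z)$ of (2).

\begin{Lemma}
Let $0<\eta<1$. For a primitive solution of (2), put $H=\max(|rX|,|sY|,cZ)$. The number of primitive solutions with $\rad(XYZ)\le H^{1-\eta}$ is bounded in terms of $\eta$ alone.
\end{Lemma}

\begin{proof}
The fraction $\xi=rX/(cZ)$ is in lowest terms, so it determines the solution. We have $\xi\ne0,1$ and $h(\xi)\le\log H\le h(\xi)+\log2$. The primes modulo which $\xi$ is $0$, $1$ or $\infty$ are those dividing $rscXYZ$.

Fix an integer $k\ge12/\eta$. On $\mathcal W=(\projP^1)^k$, let $D$ be the locus where some coordinate is $0$, $1$ or $\infty$. Then $K_{\mathcal W}+D$ has degree $1$ in each coordinate. Apply Theorem V with $A=K_{\mathcal W}+D$ and with $\eta/4$ in place of $\eta$. We obtain a constant $C$ and a nonzero polynomial $F$ in $k$ variables, both depending only on $\eta$, such that any $k$ primitive solutions with $F(\xi_1,\dots,\xi_k)\ne0$ satisfy
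$$ \Bigl(1-\frac\eta4\Bigr)\sum_{i=1}^k h(\xi_i)\le\log(rsc)+\sum_{i=1}^k\log\rad(X_iY_iZ_i)+C. \eqno{(3)}$$
The point is that $rsc$ is counted only once in (3).

Put $L=\sum_i\log H_i$. Since $rsc\le H_i^3$ for each $i$, we have $\log(rsc)\le3L/k\le\eta L/4$. If the $k$ solutions are of the kind in the lemma, (3) gives
$$ \Bigl(1-\frac\eta4\Bigr)L\le\frac\eta4L+(1-\eta)L+C+k\log2. $$
Hence $L\le C'$, where $C'>0$ depends only on $\eta$.

Let $\Sigma$ be the set of values $\xi$ arising from solutions of this kind with $\log H>C'$. We have shown that $F$ vanishes on $\Sigma^k$, so $\Sigma$ has at most $\deg F$ elements. The remaining solutions have $h(\xi)\le C'$, so their number is also bounded in terms of $\eta$.
\end{proof}

The next lemma is a weak form of the $n$-conjecture of Browkin and Brzezi\'nski \cite{BB}. Its proof uses the theorem that an irreducible closed subvariety of an algebraic torus is of logarithmic general type if its stabilizer is finite (see \cite{Ab1}).

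\begin{Lemma}
For each $n\ge2$ there is a constant $\kappa_n$ with the following property. If $x_1,\dots,x_n$ are nonzero integers with sum zero, and no proper nonempty subsum vanishes, then
$$ h(x_1:\dots:x_n)\le\kappa_n\log\bigl(2\rad(x_1\cdots x_n)\bigr). $$
\end{Lemma}

\begin{proof}
Let $T\subset\projP^{n-1}$ be the torus where no coordinate vanishes. If the lemma is false, there is a sequence of points $P_j=(x_1:\dots:x_n)\in T(\ratQ)$ as in the statement with
$$ h(P_j)\big/\log\bigl(2\rad(x_1\cdots x_n)\bigr)\longrightarrow\infty. \eqno{(4)}$$
In particular $h(P_j)\to\infty$. Let $\mathcal V$ be minimal among the closed subsets of $T$ that contain infinitely many $P_j$, and discard the terms outside $\mathcal V$. Then $\mathcal V$ is irreducible of positive dimension, and each proper closed subset contains only finitely many $P_j$. Its rational points are dense, so it is geometrically irreducible. It lies in the hyperplane $\sum x_i=0$.

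Suppose the stabilizer of $\mathcal V$ is infinite. Then it contains a subgroup $\{(t^{e_1}:\dots:t^{e_n})\}$ with the integers $e_i$ not all equal. So each $P_j$ satisfies $\sum x_it^{e_i}=0$ identically in $t$. Collecting equal exponents gives a vanishing proper subsum, contrary to hypothesis.

Thus $\mathcal V$ is of logarithmic general type. Choose a resolution $\pi:\mathcal W\to\overline{\mathcal V}\subset\projP^{n-1}$ over $\ratQ$ such that the complement $D$ of $\pi^{-1}(\mathcal V)$ is a normal crossings divisor. Then $K_{\mathcal W}+D$ is big. All but finitely many $P_j$ lift to points $Q_j\in\mathcal W(\ratQ)$. For all primes outside a fixed finite set, $Q_j$ can lie on $D$ modulo the prime only if the prime divides $x_1\cdots x_n$. So Theorem V, with $A=K_{\mathcal W}+D$ and $\eta=1/2$, gives for large $j$
$$ h_{K_{\mathcal W}+D}(Q_j)\le2\log\rad(x_1\cdots x_n)+O(1). $$
By bigness, there is an $m>0$ such that $m(K_{\mathcal W}+D)-\pi^*\mathcal O(1)$ is effective. Hence $h(P_j)\le m\,h_{K_{\mathcal W}+D}(Q_j)+O(1)$ for large $j$. This contradicts (4).
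\end{proof}

\begin{Lemma}
There is an absolute constant $\kappa$ with the following property. Let $(X_i,Y_i,Z_i)$, $i=1,2,3$, be distinct primitive solutions of (2), and let $R$ be the radical of the product of these nine integers. Then each of the nine has absolute value at most $(2R)^\kappa$.
\end{Lemma}

\begin{proof}
Let $(M_{ij})$ be the matrix whose rows are the three solutions. Its determinant is zero. No $2\times2$ minor is zero, since otherwise (2) would make two rows proportional.

Write the determinant as the sum of its six signed terms. Call a term even or odd according to the parity of its permutation. An even and an odd permutation of three letters differ by a transposition. So the sum of an even term and an odd term is, up to sign, an entry times a $2\times2$ minor, and is not zero. Also,
$$ \text{product of the even terms}=-(\text{product of the odd terms}). \eqno{(5)}$$

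Split the six terms into minimal vanishing subsums, which we call blocks. Put $\rho=\max(\kappa_2,\dots,\kappa_6)\log(2R)$. By Lemma 2, the ratio of two terms in the same block has height at most $\rho$.

There cannot be three blocks, since they would all be pairs and one pair would contain terms of both parities. Suppose there are two blocks. The smaller one, or either one if they have equal size, is a pair of the same parity or a triple. So it has $e$ even and $o$ odd terms with $e\ne o$. Choose a term $m$ from it and a term $m'$ from the other block. By (5), $(m/m')^{e-o}$ is, up to sign, a product of four ratios of terms lying in a common block. Hence $h(m/m')\le4\rho$.

So in every case the ratio of any two terms has height at most $B=6\rho$. In particular,
$$ h\Bigl(\frac{M_{ij}M_{kl}}{M_{il}M_{kj}}\Bigr)\le B\qquad(i\ne k,\ j\ne l). \eqno{(6)}$$
Since $M_{ij}$ is prime to $M_{il}$, the integer $M_{ij}/\gcd(M_{ij},M_{kj})$ divides the reduced numerator of the fraction in (6). Let $G_j$ be the gcd of column $j$. Then $M_{ij}/G_j$ divides the product of these integers over the two indices $k\neq i$, so
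$$ \log|M_{ij}/G_j|\le2B. $$

It remains to bound the $G_j$. By (2), $G_1$ divides each $sY_i-cZ_i$, so it divides $s(Y_1Z_2-Y_2Z_1)$. It is prime to $sG_2G_3$. Therefore it divides the nonzero integer $(Y_1Z_2-Y_2Z_1)/(G_2G_3)$, and $\log G_1\le4B+\log2$. The same argument applies to $G_2$ and $G_3$. Thus $\log|M_{ij}|\le6B+\log2$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
If $1/x+1/y+1/z<1$, then this sum is at most $41/42$. So the primitive solution $(\pm a^x,\pm b^y,d^z)$ has $\rad(XYZ)\le abd\le H^{41/42}$. Apply Lemma 1 with $\eta=1/42$. For (P), take $d=1$ and $z=7$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Take $n_0>10\max(\kappa,\kappa_4)$. Suppose (1) has three solutions with all exponents at least $n_0$. Let $M$ be the largest of the nine powers. The three ratios $X_i/Y_i$ are distinct, so $M>1$, and hence $M\ge2^{n_0}$. It follows that $2R\le M^{10/n_0}$. Lemma 3 now gives $M\le M^{10\kappa/n_0}<M$, a contradiction.

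To obtain two solutions, take pairwise coprime powers $X_1>X_2>1$ and $Y_1>Y_2>1$ with exponents at least $n_0$. Let $r/s$ be the fraction $(Y_1-Y_2)/(X_1-X_2)$ in lowest terms. Then $rX_1-sY_1=rX_2-sY_2$ and $\gcd(rX_i,sY_i)=1$ for $i=1,2$. The common value is not zero, and we take its absolute value for $c$. Since each $(r,s,c)$ admits at most two such solutions, infinitely many triples arise.

Finally, let $r=s=1$ and $X_1+Y_1=X_2+Y_2=c$, where the $X_i$, $Y_i$ are signed powers with exponents at least $n_0$ and $\gcd(X_i,Y_i)=1$. If $\{X_1,Y_1\}\ne\{X_2,Y_2\}$, then $X_1+Y_1-X_2-Y_2$ has no vanishing proper subsum. The largest absolute value $M$ of its terms then exceeds $1$, and Lemma 2 gives $M\le M^{5\kappa_4/n_0}$, which is impossible.
\end{proof}

Remark: Pell equations show that $(x,y)=(2,2)$ must be excluded from Theorem 1. The condition on the gcd is needed in both theorems, even when $r=s=1$. To see this, take distinct primes $p_1,\dots,p_{k+1}$, as large as we please. Let $c=\prod_{j\le k+1}j^{e_j}$, where $e_j>0$ is congruent to $-1$ modulo $p_j$ and to $0$ modulo the other $p_i$. Then $jc$ is a $p_j$-th power, and $(j+1)c-jc=c$ gives $k$ solutions.

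\section{$r=s=1$, with given bases and a power of $c$ on the right}

From Theorem V, this section uses only the $abc$ inequality.

\begin{Theorem}
Apart from the triples with $\{a,b\}=\{2,2^j-1\}$ and $c=2^j+1$, there are only finitely many triples of integers $a,b,c>1$ with $\gcd(a,b)=1$ for which $a^x+b^y=c^z$ has more than one solution in positive integers $x$, $y$, $z$.
\end{Theorem}

We need two lemmas. The first is due to Skolem \cite{Sk}, and the second is essentially the result of Bugeaud and Luca \cite{BL} mentioned in the introduction. We include short proofs of both.

\begin{Lemma}
Let $F\in\intZ[X,Y]$ be irreducible over $\ratQ$, with $F(0,0)=0$. Then $F=0$ has only finitely many solutions in coprime positive integers.
\end{Lemma}

\begin{proof}
Suppose there are infinitely many. Then $F$ is absolutely irreducible. On the smooth projective model of the curve, the functions $X$ and $Y$ have a common zero. So the map $(X:Y)$ to $\projP^1$ has smaller degree than the map $(1:X:Y)$ to $\projP^2$. As the height tends to infinity, $h(X:Y)/h(1:X:Y)$ tends to the ratio of these degrees \cite[Proposition B.3.5]{HS}. But at a coprime solution both heights equal $\log\max(X,Y)$.
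\end{proof}

In applying Lemma 4 we use the following criterion. Suppose $X$ and $Y$ can be given positive weights so that the part of $F$ of greatest weight is $X^n-Y^m$, with $\gcd(n,m)=1$. Then $F$ is irreducible, because this part is.

\begin{Lemma}
The equation
$$ v^n-v^{n'}=w^m-w^{m'} \eqno{(7)}$$
has only finitely many solutions in integers with $v>w>1$, $\gcd(v,w)=1$, $n>n'>0$ and $m>m'>0$.
\end{Lemma}

\begin{proof}
Let $T$ be the common value in (7), and put $V=v^{n'}$ and $W=w^{m'}$. Both $v^n$ and $w^m$ lie between $T$ and $2T$. Since $\gcd(v,w)=1$, there is a positive integer $k$ with
$$ v^{n-n'}-1=kW,\qquad w^{m-m'}-1=kV,\qquad T=kVW. \eqno{(8)}$$

We first note that $n$ does not divide $m$. Otherwise $w^m$ is an $n$-th power different from $v^n$, so $|v^n-w^m|>v^{n-1}$. But $v^n-w^m=V-W$, and both $V$ and $W$ are at most $v^{n-1}$.

Now suppose there is a sequence of solutions with $T\to\infty$. The $abc$ inequality, applied to the first two equations of (8), gives $\max(V,W)\le vw\,T^{o(1)}$. Applied to $v^n-w^m=V-W$, it then gives $T\le(vw)^2T^{o(1)}$. So $v\to\infty$ and $n$ is bounded. Passing to a subsequence, we may assume that $n$ and $n'$ are constant and that $\log w/\log v\to\nu$. Then
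$$ 0\le\nu\le1,\qquad n\le2+2\nu. $$

Suppose $\nu>0$. Then $m\to n/\nu$, so we may take $m$ and $m'$ constant too. If $n=4$, then $\nu=1$ and $m=4$, which we have excluded. So $n$ is $2$ or $3$, and $\gcd(n,m)=1$. The polynomial $X^n-X^{n'}-Y^m+Y^{m'}$ is therefore irreducible, and we contradict Lemma 4.

Suppose $\nu=0$. Then $n=2$ and $n'=1$, and (8) gives $v=1+kW$ and $w^{m-m'}=1+k+k^2W$. This power of $w$ exceeds $W$, so it is divisible by $W$. Hence $W$ divides $k+1$, and so $W\le\sqrt v+1$. Now rewrite (7) as
$$ (2v-1)^2+(4W-1)=4w^m. $$
The terms are coprime, so the $abc$ inequality gives $v^2\le(vWw)^{1+o(1)}\le v^{3/2+o(1)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Suppose there is an infinite sequence of distinct triples outside (F), each with two solutions. The numbers $a$, $b$, $c$ are pairwise coprime. Call the largest of them $u$, so that $u\to\infty$, and call the other two $v$ and $w$. The two solutions can be written
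$$ u^{p_i}=\delta V_i+\epsilon W_i\qquad(i=1,2), $$
where $V_i=v^{q_i}$, $W_i$ is a positive power of $w$, and the signs $\delta,\epsilon=\pm1$ do not depend on $i$. We pass to subsequences whenever it is convenient. In particular, we assume that the signs are constant.

If some base has the same exponent in both solutions, subtraction gives an equation (7) in the other two bases. By Lemma 5, this happens for only finitely many triples. So we may assume that each base has different exponents in the two solutions.

For a sequence of nonzero integers $X$ bounded by a fixed power of $u$, define its {\it size} to be
$$ \|X\|=\lim\frac{\log|X|}{\log u}. $$
Only finitely many such sequences will occur, so we may assume that the limits exist. Sizes add under multiplication. The size of a nonzero sum of two terms is at most the larger of their sizes, with equality if their sizes differ.

Put $\mu=\|v\|$, $\nu=\|w\|$ and $\sigma=\mu+\nu$, and name $v$ and $w$ so that $1\ge\mu\ge\nu\ge0$. When $\mu=\nu$ we are free to interchange $v$ and $w$. By the $abc$ inequality,
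$$ p_i,\ \|V_i\|,\ \|W_i\|\ \le\ 1+\sigma\qquad(i=1,2). \eqno{(9)}$$
So the exponents of any base of positive size are bounded, and we take them to be constant. Since $p_1\ne p_2$, (9) gives $\sigma\ge1$, and hence $\mu\ge1/2$.

\medskip
{\it The case $\sigma=2$.} Here $a$, $b$, $c$ all have size $1$. Write the solutions as $(x_i,y_i,z_i)$ with $z_1<z_2$. Comparing sizes gives $z_i=\max(x_i,y_i)\le3$. If $z_1=1$, then $c=a+b$, so $a^{x_2}+b^{y_2}<c^{z_2}$, which is false. So $z_1=2$ and $z_2=3$, and by symmetry we may take $x_2=3$.

Then $b^{y_2}=c^3-a^3>c^2$, so $y_2\ge2$. Euler's theorem on sums of two cubes excludes $y_2=3$. Thus $y_2=2$, which forces $y_1=1$ and $x_1=2$. But now
$$ b^2=(c^2-a^2)^2\ge(c-a)(c+a)^2>c^3-a^3=b^2, $$
a contradiction.

\medskip
{\it Reductions when $\sigma<2$.} Now $\nu<1$. By (9), we may number the solutions so that
$$ u=\delta V_1+\epsilon W_1,\qquad u^2=\delta V_2+\epsilon W_2. \eqno{(10)}$$

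Suppose $\delta V_2=V_1^2$. Then $\delta=1$ and $W_2=W_1(u+V_1)$. So $u+V_1$ is a power of $w$ exceeding $W_1=|u-V_1|$. It follows that $W_1$ divides $2V_1$, and so $W_1=w=2$. Then $\{u,V_1\}=\{2^j-1,2^j+1\}$ for some $j$. Also $\nu=0$, so $\mu=1$ and $V_1=v$. This is the family (F), which we have excluded. In the same way, $\epsilon W_2=W_1^2$ would give $v=2$, contrary to $\mu\ge1/2$. So we may assume
$$ \delta V_2\ne V_1^2,\qquad \epsilon W_2\ne W_1^2. \eqno{(11)}$$

Let $V_0=\min(V_1,V_2)$ and $W_0=\min(W_1,W_2)$. By (10), $V_1^2\equiv\delta V_2$ modulo $W_0$. So
$$ v^{|2q_1-q_2|}-\delta=lW_0 \eqno{(12)}$$
for an integer $l$, and $l\ne0$ by (11). If $q_2=2q_1$, then $W_0=2$. Otherwise the $abc$ inequality, applied to (12), gives $\|lW_0\|\le\|l\|+\sigma$. The same reasoning applies to $V_0$. Thus
$$ \|V_0\|\le\sigma,\qquad\|W_0\|\le\sigma. \eqno{(13)}$$
Since $u^2\le V_2+W_2$ and $\sigma<2$, we cannot have both $V_2=V_0$ and $W_2=W_0$. Two cases remain.

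\medskip
{\it The case $V_1<V_2$ and $W_1<W_2$.} Put $V=V_2/V_1$ and $W=W_2/W_1$. From (10) we get $\delta V_1(V-u)+\epsilon W_1(W-u)=0$. So there is an integer $k$ with
$$ V=u+\epsilon kW_1=\delta V_1+\epsilon(k+1)W_1,\qquad W=u-\delta kV_1. \eqno{(14)}$$
Here $k\ne0$ because $\gcd(u,v)=1$, and $k\ne-1$ by (11). By (14), $\min(V,V_1)$ divides $k+1$, so
$$ \|k\|\ge\min(\|V\|,\|V_1\|)\ge\mu. \eqno{(15)}$$
On the other hand, $\delta kV_1W_1=uW_1-W_2$, so (9) and (13) give
$$ \|k\|+\|V_1\|+\|W_1\|\le1+\mu+\nu. $$
The larger of $\|V_1\|$ and $\|W_1\|$ is at least $1$, by (10), and the smaller is at least $\nu$. With (15), this forces $\|k\|=\mu$ and $\{\|V_1\|,\|W_1\|\}=\{1,\nu\}$.

If $\|V_1\|=\nu$, then $\mu=\nu$, and we interchange $v$ and $w$. So we may assume $\|V_1\|=1$ and $\|W_1\|=\nu$. Then $\delta=1$ and $q_1\mu=1$, so $q_1$ is $1$ or $2$.

If $q_1=1$, then $\mu=1$, and (14) gives $\|V\|\le1+\nu<2$. So $V=v=V_1$, contrary to (11).

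If $q_1=2$, then $\mu=\nu=1/2$ and $W_1=w$. By (15), $V=v$. By (14), $\|W\|=3/2$, so $W=w^3$. Now (10) reads $u=v^2+\epsilon w$ and $u^2=v^3+\epsilon w^4$. Since $\|v^3\|<2$, we have $\epsilon=1$, and hence
$$ v^4-w^4=v^3-2v^2w-w^2. $$
As $v\ne w$, the left side has absolute value at least $v^3+v^2w+vw^2+w^3$. As $2v^2w\le v^3+vw^2$, the right side lies between $-vw^2-w^2$ and $v^3$. This is a contradiction.

\medskip
{\it The case in which exactly one of $V_1<V_2$, $W_1<W_2$ holds.} Suppose $V_1>V_2$. Then $q_1\ge2$ and $W_1=W_0$, so (10) and (13) give
$$ 2\mu\le\|V_1\|\le\max(1,\|W_1\|)\le\sigma. $$
Then $\mu=\nu$, and we interchange $v$ and $w$. So we may assume $V_1<V_2$ and $W_1>W_2$.

By (13), $\|W_2\|<2$. So (10) gives $\delta=1$ and $q_2\mu=2$, whence $q_2\le4$. By (13) again, $q_1\mu\le\sigma\le2\mu$. So $q_1\le2$, with equality only if $\mu=\nu$. We have $q_1<q_2$, and $q_2\ne2q_1$ by (11). This leaves
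$$ (q_1,q_2)=(1,4),\ (2,3),\ \text{or}\ (1,3). $$
When $q_1=1$ we have $\epsilon=1$, since $u>v$.

If $(q_1,q_2)=(1,4)$, then $W_2=u^2-v^4\ge u+v^2>W_1$, a contradiction.

If $(q_1,q_2)=(2,3)$, then $\mu=\nu=2/3$. Since $\|v^2\|>1$, (10) gives $\epsilon=-1$ and $W_1=w^2$, so $W_2=w$. The number $u=v^2-w^2$ has smaller size than $v^2$, so $v/w\to1$. By (12), $w$ divides $v-1$, so eventually $v=w+1$. But then $u=2w+1$ has size $2/3$, which is absurd.

If $(q_1,q_2)=(1,3)$, then $\mu=2/3$, $1/3\le\nu\le2/3$ and $\|W_1\|=1$. So $W_1=w^e$ and $W_2=w^f$, where $e$ is $2$ or $3$ and $1\le f<e$. By (10), $(v,w)$ is a zero of
$$ F(X,Y)=X^3-(X+Y^e)^2+Y^f. $$
If $e=2$, give $X$ and $Y$ the weights $4$ and $3$. The part of greatest weight is then $X^3-Y^4$, so $F$ is irreducible. If $e=3$ and $F$ is reducible over $\ratQ$, then, as a monic cubic in $X$, it has a root in $\intZ[Y]$. Comparing leading terms shows that this root has the form $Y^2+\beta Y+\gamma$. The coefficient of $Y^5$ then gives $3\beta=2$, which is impossible. So $F$ is irreducible in both cases. Since $F(0,0)=0$ and $v\to\infty$, we contradict Lemma 4. This completes the proof.
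\end{proof}

\end{document}
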